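\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title[Gradient bounds from the maximum principle]{Heat semigroup gradient bounds on Lie groups from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baudoin and Cecil: on any Lie group, the left-invariant derivatives of the subelliptic heat flow of a test function are bounded on bounded time intervals. The proof is one application of the weak maximum principle, with the squared length of a right-invariant vector field as the barrier. We then recover their gradient bounds on the unimodular three dimensional solvable groups, and correct these bounds on the non-unimodular ones.
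\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem which underlies the heat semigroup gradient bounds of Baudoin and Cecil \cite{BC}. To pass from a curvature-dimension inequality to such bounds, one needs to know beforehand that the derivatives of the heat flow are bounded. This is a hypothesis in the general theory of \cite{BG}, and it has been studied on sub-Riemannian manifolds in \cite{W,GT,BY}.

Let $G$ be a Lie group with Lie algebra $\g$, whose elements we regard as left-invariant vector fields. Consider the operator
\[L=X_0+\sum_{k=1}^n X_k^2,\qquad X_0,\dots,X_n\in\g.\]
As in \cite{BC}, we suppose that $X_1,\dots,X_n$ generate $\g$ and that $L$ is symmetric for a left Haar measure $\mu$, and we write $P_t=e^{tL}$. Theorem 5.3 of \cite{BC} states that
\begin{equation}\label{e.main}
\sup_{0\le t\le T}\|XP_tf\|_\infty<\infty\qquad\text{for all } f\in C_c^\infty(G),\ X\in\g,\ T\ge0.
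\end{equation}
In Section \ref{s.2} we obtain this from the stronger pointwise estimate
\begin{equation}\label{e.point}
|\nabla P_tf|^2\le e^{ct}P_t(|\nabla f|^2),
\end{equation}
where $\nabla$ is the full gradient of any left-invariant Riemannian metric and $c$ is explicit.

The earlier arguments on Lie groups that we know of move the derivative inside the semigroup. This produces the unbounded weight $\Ad_{h^{-1}}$, which must then be shown to be integrable against the heat kernel. In \cite{BC} this is done with the growth of $\Ad$ in the sub-Riemannian distance and two-sided Gaussian bounds. One can instead appeal to the integrability of submultiplicative functions \cite{Hu}. The shortest route known to us is probabilistic. Along the diffusion, the weight is the derivative flow, as in Elworthy and Li \cite{EL}, and it solves a linear stochastic differential equation, as in Melcher \cite{Me}. It\^o's formula, a stopping argument and Gronwall's lemma then bound its second moment. This also yields Eq. (\ref{e.point}), so we claim no novelty for the estimate itself.

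Our proof removes the integrability step. The weight appears only as a barrier in the maximum principle. Since the barrier is nonnegative and the function compared with it vanishes at infinity, its growth is irrelevant. We therefore need no heat kernel estimate, no distance and no stochastic calculus, and we never integrate an unbounded function. The ingredients are familiar. The commutation of $P_t$ with right-invariant fields is used in \cite{Me,BC}, and Eq. (\ref{e.barrier}) below is the computation behind the Gronwall step just mentioned. Right-invariant derivatives are combined with the maximum principle, for mean curvature flow on bounded domains, in \cite{CCM}.

In Section \ref{s.3} we turn to the inequalities which \cite{BC} derives on three dimensional solvable groups with torsion parameter $\alpha\ne0$ and curvature parameter $\beta\ge0$. The same maximum principle proves them, with the same constants, when $\beta=0$. When $\beta>0$ they are false as stated, because a term is lost in completing a square. We show this, and prove that they hold once two constants are enlarged. The error does not affect Eq. (\ref{e.main}). All references to \cite{BC} are to the arXiv version of December 2012; we have not compared it with later versions.

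\section{The Heat Semigroup on a General Lie Group}\label{s.2}

Fix any inner product on $\g$. For $f\in C^\infty(G)$, define $\nabla f:G\to\g$ by $\langle\nabla f,X\rangle=Xf$. Set $A_k=\ad_{X_k}$ and, using operator norms,
\[c=2\|A_0\|+4\sum_{k=1}^n\|A_k\|^2.\]
This section is devoted to the following result.

\begin{theorem}\label{t.1}
For every $f\in C_c^\infty(G)$ and $t\ge0$,
\[|\nabla P_tf|^2\le e^{ct}P_t(|\nabla f|^2).\]
In particular, for every $X\in\g$ and $T\ge 0$,
\[\sup_{0\le t\le T}\|XP_tf\|_\infty\le e^{cT/2}\,|X|\,\|\nabla f\|_\infty<\infty.\]
\end{theorem}

\subsection{Preliminaries}\label{s.2.1}

The assumptions on $L$ enter only through two basic properties of its heat semigroup. For $\phi\in C_c^\infty(G)$,
\begin{equation}\label{e.basic}
P_t\phi(g)=\int_G\phi(gh)\,d\sigma_t(h),\qquad \frac{d}{dt}P_t\phi=P_tL\phi=LP_t\phi,
\end{equation}
where $\sigma_t$ is a positive measure of mass at most one. The first formula says that $P_t$ is left-invariant and sub-Markovian; in the notation of \cite{BC}, $d\sigma_t(h)=p_t(h^{-1})\,d\mu(h)$ for $t>0$. The second holds because $\phi$ is in the domain of the generator.

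By dominated convergence, $P_t\phi$ is continuous and vanishes at infinity. Also $\|P_t\phi-P_s\phi\|_\infty\le|t-s|\,\|L\phi\|_\infty$. Hence $(g,t)\mapsto P_t\phi(g)$ belongs to $C_0(G\times[0,T])$, the space of continuous functions vanishing at infinity.

For $V\in\g$, let $\hat V\phi(g)=\frac{d}{ds}\big|_{s=0}\phi(e^{sV}g)$ be the associated right-invariant field. Since $\hat V\phi$ is bounded, we may differentiate under the integral to get
\begin{equation}\label{e.comm}
\hat VP_t\phi=P_t\hat V\phi.
\end{equation}
As $\hat V\phi$ and $L\phi$ are again test functions, Eqs. (\ref{e.basic}) and (\ref{e.comm}) can be iterated. Thus $P_t\phi$ is a smooth solution of the heat equation on $G\times[0,\infty)$.

Our only tool is the classical weak maximum principle.

\begin{proposition}\label{p.max}
Let $F$ be smooth on $G\times[0,T]$ and bounded above by a function in $C_0(G\times[0,T])$. If $\partial_tF\le LF$ and $F(\cdot,0)\le0$, then $F\le0$.
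\end{proposition}
\begin{proof}
Otherwise $F-\epsilon t$ takes a positive value for some $\epsilon>0$. By the upper bound it attains its maximum, necessarily at a time $t>0$. At that point $\partial_tF\ge\epsilon$, while $X_0F=0$ and $X_k^2F\le0$. This contradicts $\partial_tF\le LF$.
\end{proof}

\subsection{The Gradient Bound}

\begin{proof}[Proof of Theorem \ref{t.1}]
Fix $V\in\g$ and put $\xi(g)=\Ad_{g^{-1}}V$. Since $e^{sV}g=ge^{s\xi(g)}$, we have $\hat Vu=\langle\xi,\nabla u\rangle$ for every smooth $u$. Since $\xi(ge^{sX_k})=e^{-sA_k}\xi(g)$, we have $X_k\xi=-A_k\xi$, and so
\begin{equation}\label{e.barrier}
L|\xi|^2=-2\langle A_0\xi,\xi\rangle+2\sum_{k=1}^n\left(|A_k\xi|^2+\langle A_k^2\xi,\xi\rangle\right)\le c|\xi|^2.
\end{equation}
The test function $\phi=2\hat Vf-|\nabla f|^2$ satisfies $\phi=|\xi|^2-|\xi-\nabla f|^2\le|\xi|^2$. Therefore
\[F=P_t\phi-e^{ct}|\xi|^2\]
satisfies $F(\cdot,0)\le0$, $\partial_tF\le LF$ and $F\le P_t\phi$. Proposition \ref{p.max} gives $F\le0$, which by Eq. (\ref{e.comm}) reads
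\[2\langle\xi,\nabla P_tf\rangle-e^{ct}|\xi|^2\le P_t(|\nabla f|^2).\]
This holds for every $V$. Given $g$ and $t$, choose $V$ so that $\xi(g)=e^{-ct}\nabla P_tf(g)$. The left side at $g$ is then $e^{-ct}|\nabla P_tf(g)|^2$, which proves the first assertion. The second follows because $P_t(|\nabla f|^2)\le\|\nabla f\|_\infty^2$.
\end{proof}

\section{The Three Dimensional Solvable Groups}\label{s.3}

We now specialize to the groups studied in \cite{BC}. Here $\g$ has a basis $\{X,Y,R\}$, which we declare orthonormal, with
\[[X,Y]=\beta Y+R\qquad[X,R]=\alpha Y\qquad[Y,R]=0,\]
where $\alpha\in\mathbb{R}$ and $\beta\ge0$, and $L=X^2+Y^2-\beta X$. The group is unimodular exactly when $\beta=0$. We use the forms
\[\Gamma(f)=(Xf)^2+(Yf)^2,\qquad\Gamma^R(f)=(Rf)^2,\]
their polarizations, and
\[\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma_2^R(f)=\tfrac12L\Gamma^R(f)-\Gamma^R(f,Lf).\]
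With $\alpha^+=\max\{\alpha,0\}$, set
\[(\tau,\kappa)=\begin{cases}(|\alpha|,\ \alpha^++\beta^2)&\text{if }\alpha\beta=0,\\ (\sqrt2\,|\alpha|,\ \alpha^++3\beta^2)&\text{if }\alpha\beta\ne0.\end{cases}\]
Propositions 5.1, 5.7 and 5.8 of \cite{BC} are Eqs. (\ref{e.CD}), (\ref{e.grad}) and (\ref{e.rev}) below, but with the first pair of constants in all cases. We prove the inequalities first, and then show that the distinction is necessary.

\subsection{Curvature-Dimension Inequality}

The computation here is that of \cite{BC}, kept in the form of an identity.

\begin{proposition}\label{p.CD}
Let $f\in C^\infty(G)$ and $\nu>0$, and write $S=(XY+YX+\beta Y)f$. Then
\begin{equation}\label{e.id}
\begin{split}
\Gamma_2(f)+\nu\Gamma_2^R(f)={}&(X^2f)^2+(Y^2f-\beta Xf)^2+\tfrac12(S+\nu\alpha Rf)^2\\
&+\nu\left(XRf+\tfrac1\nu Yf\right)^2+\nu\left(YRf-\tfrac1\nu Xf\right)^2\\
&+\tfrac12(1-\nu^2\alpha^2)(Rf)^2-\left(\beta^2+\tfrac1\nu\right)\Gamma(f)\\
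&-\alpha(Yf)^2-2\nu\alpha\beta(Yf)(Rf).
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{e.CD}
\Gamma_2(f)+\nu\Gamma_2^R(f)\ge\tfrac12(Lf)^2+\tfrac12(1-\nu^2\tau^2)\Gamma^R(f)-\left(\kappa+\tfrac1\nu\right)\Gamma(f).
\end{equation}
\end{proposition}
\begin{proof}
For $V\in\g$ we have $\frac12L(Vf)^2-(Vf)(VLf)=\Gamma(Vf)+(Vf)[L,V]f$. The bracket relations give
\begin{gather*}
[L,X]=-2\beta Y^2-2YR,\qquad[L,Y]=2\beta YX+2XR-\alpha Y,\\
[L,R]=\alpha(XY+YX-\beta Y).
\end{gather*}
It follows that
\begin{align*}
\Gamma_2(f)={}&(X^2f)^2+(Y^2f-\beta Xf)^2+(XYf)^2+(YXf+\beta Yf)^2\\
&-\beta^2\Gamma(f)-\alpha(Yf)^2+2(Yf)(XRf)-2(Xf)(YRf),\\
\Gamma_2^R(f)={}&(XRf)^2+(YRf)^2+\alpha(Rf)(S-2\beta Yf).
\end{align*}
The functions $XYf$ and $YXf+\beta Yf$ have sum $S$ and difference $Rf$, so their squares add up to $\frac12S^2+\frac12(Rf)^2$. Completing the squares in $S$, $XRf$ and $YRf$ gives Eq. (\ref{e.id}).

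The first two squares in Eq. (\ref{e.id}) add up to at least $\frac12(Lf)^2$, and $\alpha(Yf)^2\le\alpha^+\Gamma(f)$. This proves Eq. (\ref{e.CD}) when $\alpha\beta=0$. Otherwise we also use
\[2\nu\alpha\beta(Yf)(Rf)\le\tfrac12\nu^2\alpha^2(Rf)^2+2\beta^2(Yf)^2.\qedhere\]
\end{proof}

The last term of Eq. (\ref{e.id}) is the one omitted in \cite{BC}. A mixed term of this kind is present in the inequality of Baudoin and Wang for contact manifolds \cite{BW}.

\subsection{Functional Inequalities}

From now on $\alpha\ne0$. We use the Bakry-\'Emery method with time-dependent weights, as in \cite{BG,BC}. Theorem \ref{t.1} shows that $\nabla P_tf$ vanishes at infinity, so Proposition \ref{p.max} can replace the parabolic comparison theorem used there. For $f\in C_c^\infty(G)$, write
\[E_T(f)=\Gamma(P_Tf)+\tfrac1\tau\Gamma^R(P_Tf)-\tfrac1\tau P_T\Gamma^R(f).\]

\begin{proposition}\label{p.fi}
Let $M\ge0$, and let $a:[0,T]\to[1,\infty)$ be smooth with $a(0)=1$ and $a'\ge2\kappa a+2\tau a^2-2M$. Then for every $f\in C_c^\infty(G)$,
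\[E_T(f)\le a(T)P_T\Gamma(f)+M\left(P_Tf^2-(P_Tf)^2\right).\]
\end{proposition}
\begin{proof}
Put $u=P_tf$ and
\[\Phi=a(T-t)\Gamma(u)+\tfrac1\tau\Gamma^R(u)+Mu^2.\]
Below, $a$ and $a'$ are evaluated at $T-t$. We apply Eq. (\ref{e.CD}) with $\nu=1/(\tau a)$, for which $1-\nu^2\tau^2\ge0$:
\begin{align*}
(\partial_t-L)\Phi&=-(a'+2M)\Gamma(u)-2a\left(\Gamma_2(u)+\nu\Gamma_2^R(u)\right)\\
&\le(-a'-2M+2\kappa a+2\tau a^2)\Gamma(u)\le0.
\end{align*}
By Theorem \ref{t.1} and Section \ref{s.2.1}, $\Phi\in C_0(G\times[0,T])$. Since $\Phi(\cdot,0)$ is a test function, Proposition \ref{p.max} applies to $\Phi-P_t(\Phi(\cdot,0))$. At $t=T$ this is the claim.
\end{proof}

\begin{corollary}\label{c.fi}
Let $f\in C_c^\infty(G)$. For $0\le T<\frac1{2\kappa}\ln\left(\frac{\kappa+\tau}{\tau}\right)$,
\begin{equation}\label{e.grad}
E_T(f)\le\frac{\kappa e^{2\kappa T}}{\kappa+\tau(1-e^{2\kappa T})}\,P_T\Gamma(f).
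\end{equation}
When $\kappa=0$, the coefficient is read as $(1-2\tau T)^{-1}$ and the range as $T<\frac1{2\tau}$. For every $T>0$, with $b=e^{2(\kappa+\tau)T}$,
\begin{equation}\label{e.rev}
E_T(f)\le b\,P_T\Gamma(f)+\tau b(b-1)\left(P_Tf^2-(P_Tf)^2\right).
\end{equation}
\end{corollary}
\begin{proof}
For Eq. (\ref{e.grad}), take $M=0$ and solve $(1/a)'=-2\kappa/a-2\tau$ with $a(0)=1$. For Eq. (\ref{e.rev}), take $a(t)=e^{2(\kappa+\tau)t}$ and $M=\tau b(b-1)$, and note that $2\kappa a+2\tau a^2-a'=2\tau a(a-1)\le2M$.
\end{proof}

\begin{proposition}\label{p.false}
Suppose $\alpha\beta\ne0$. If $\tau$ is replaced by $|\alpha|$, including in the definition of $E_T$, then each of Eqs. (\ref{e.CD}), (\ref{e.grad}) and (\ref{e.rev}) fails, whatever the value of $\kappa\ge0$.
\end{proposition}
\begin{proof}
Take $\nu=1/|\alpha|$. The operators $X$, $Y$, $R$, $X^2$, $Y^2$, $XY+YX$, $XR$ and $YR$ have distinct monomials as leading symbols, so their values on a test function at the identity $e$ can be prescribed freely. Given $r\in\mathbb{R}$, we may therefore choose $f\in C_c^\infty(G)$ such that, at $e$,
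\[Xf=0,\qquad Yf=1,\qquad Rf=r,\]
and the first five squares in Eq. (\ref{e.id}) vanish. Then $\Gamma(f)(e)=1$ and
\begin{equation}\label{e.counter}
\left(\Gamma_2(f)+\nu\Gamma_2^R(f)\right)(e)=-\beta^2-|\alpha|-\alpha-2\operatorname{sgn}(\alpha)\beta r,
\end{equation}
which is not bounded below as $r$ varies.

On the other hand, each of the three inequalities would imply
\[\Gamma_2(f)+\nu\Gamma_2^R(f)\ge-(\kappa+|\alpha|)\Gamma(f).\]
For Eq. (\ref{e.CD}) this is immediate. For the other two, both sides agree at $T=0$ and we compare their derivatives there. Indeed, the coefficient of $P_T\Gamma(f)$ is $1+2(\kappa+|\alpha|)T+O(T^2)$, the last term of Eq. (\ref{e.rev}) is $O(T^2)$, and
\[E_T(f)-P_T\Gamma(f)=-2T\left(\Gamma_2(f)+\nu\Gamma_2^R(f)\right)+O(T^2).\]
This contradicts Eq. (\ref{e.counter}) for a suitable $r$.
\end{proof}

\end{document}
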